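# Infinitely many components of positive sectional and intermediate Ricci curvature on homotopy real projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On each homotopy $\mathbb RP^5$, the moduli space of metrics with $Ric_2>0$ is shown to have infinitely many path components. In dimension $4k+1$ the same is proved for $Ric_{2k}>0$ on at least $2^{2k}$ homotopy real projective spaces, and the index $2k$ is optimal for metrics with the symmetries used. For $\mathbb RP^{4k+3}$, $k\ge1$, the conclusion holds for positive sectional curvature.

## 1. Introduction

A Riemannian $n$-manifold has $Ric_j>0$ if $\sum_{i=1}^j sec(x,y_i)>0$ for all orthonormal vectors $x,y_1,\dots,y_j$. These conditions interpolate between positive sectional curvature ($j=1$) and positive Ricci curvature ($j=n-1$). Index theory detects infinitely many components in many moduli spaces of positive scalar curvature. We ask for which $j$ infinitely many of them contain a metric with $Ric_j>0$.

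Dessai and González-Álvaro [DG] proved that $\mathcal M_{sec\ge0}(M)$ and $\mathcal M_{Ric>0}(M)$ have infinitely many path components for every homotopy $\mathbb RP^5$. They also proved the statement on Ricci curvature for $2^{2k}$ homotopy $\mathbb RP^{4k+1}$s. Wermelinger [We] treated quotients of Milnor spheres for $sec\geq0$ and of Shimada spheres for $Ric>0$. Burdick [B] treated $Ric>0$ on lens spaces of dimension $4k+3$. Further non-simply connected examples appear in [D, GW].

Our first result replaces $Ric=Ric_4$ in dimension five by the strongest intermediate condition.

**Theorem A.** *For every homotopy $\mathbb RP^5$, the moduli space $\mathcal M_{Ric_2>0}$ has infinitely many path components.*

In higher dimensions the index drops from $4k$ to $2k$.

**Theorem B.** *Let $k\ge1$. At least $2^{2k}$ oriented diffeomorphism types of homotopy $\mathbb RP^{4k+1}$s have a moduli space $\mathcal M_{Ric_{2k}>0}$ with infinitely many path components.*

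Both theorems come from a sharp existence result (Proposition 4.1 and Theorem 5.4):

> For odd $d\ge3$, the Brieskorn sphere $\Sigma^{4k+1}(d)$ has an $O(2k+1)$-invariant metric with $Ric_j>0$ if and only if $j\ge2k$.

In particular, the Kervaire sphere of dimension $4k+1$ has $Ric_{2k}>0$. The surgery constructions of Reiser and Wraith [RW] on such manifolds need $j$ larger than half the dimension. For $k\ge2$, the natural cohomogeneity one actions admit no invariant metric with $sec\ge0$ [GVWZ].

In the remaining odd dimensions we reach $j=1$.

**Theorem C.** *Let $M=\mathbb RP^{4k+3}$ with $k\ge1$, or let $M$ be the connected sum of $\mathbb RP^7$ with any homotopy sphere. Then $\mathcal M_{sec>0}(M)$ and $\mathcal M_{sec\ge0}(M)$ have infinitely many path components.*

Theorem C builds on recent work on exotic spheres. The underlying construction is due to He, Liu and Yau [HLY]. It was turned into paths of metrics by Galaz-García, Qian, Tadman and Tuschmann [GQTT], and we use characteristic numbers computed by Galaz-García [G]. What we add is the passage to projective spaces and the identification of the components.

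In all three theorems the metrics are already separated in $\mathcal M_{scal>0}$. One would like to have the conclusion of Theorem C in every dimension $n\ge5$. We can neither prove nor disprove this for $n\not\equiv3\bmod4$. Proposition 4.1 shows that on the Brieskorn quotients it would require giving up even reflection symmetry.

Section 2 sketches the arguments. Sections 3 and 4 collect the invariants and the facts on Brieskorn spheres. Section 5 contains the curvature estimates. Theorems A and B are proved in Section 6 and Theorem C in Section 7.

## 2. Outline of proofs

For Theorems A and B we shrink the orbits of $O(m)$, $m=2k+1$, on a Brieskorn sphere. The orbit space is given the metric of a round hemisphere. Most planes then acquire definite positive curvature, but the planes spanned by a horizontal and a vertical vector become almost flat. Proposition 5.3 reduces $Ric_{m-1}>0$ to two inequalities for the leading term of the curvature of these planes.

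This leading term is affine in the *inverse* of the orbit metric. A connection with constant curvature makes it positive in one vertical direction. The collapse of the orbits at the boundary of the hemisphere makes it positive in $m-2$ more. We cut off this boundary effect so slowly that the loss in the remaining $m-2$ directions is negligible. A small convex function then gives strict positivity in the interior. The eta-invariants computed in [DG] separate the resulting metrics.

For Theorem C we insert $j$ copies of a homotopy sphere $\Sigma$ at the tip of a long, positively curved $\mathbb RP^n$. The diffeomorphism type is periodic in $j$, whereas the Kreck–Stolz invariant of the universal cover grows linearly.

## 3. Spaces of metrics and their invariants

Spaces of metrics carry the smooth topology, and $\mathcal M$ denotes the quotient by the full diffeomorphism group. A locally constant, diffeomorphism invariant function on the metrics with $scal>0$ is constant on the components of $\mathcal M_{scal>0}$. We use two such functions.

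### 3.1. Eta-invariants

Let $M$ be a homotopy $\mathbb RP^{4k+1}$. An orientation and a $Spin^c$-structure determine the relative eta-invariant $\tilde\eta(g)$ of the Dirac operator twisted by the non-trivial flat line bundle. It is locally constant on metrics with $scal>0$ [DG, §3.2]. There are finitely many choices of these structures. The maximum $\rho(g)$ of $|\tilde\eta(g)|$ over all of them is therefore locally constant and diffeomorphism invariant.

### 3.2. The Kreck–Stolz invariant

Let $W^{4l}$ be a compact spin manifold whose boundary is a union of homotopy spheres. Put
$$\mathrm{ek}(W)=a_l\,\mathrm{sign}(W)-\langle(\hat A_l+a_lL_l)(W),[W,\partial W]\rangle,\qquad a_l^{-1}=2^{2l+1}(2^{2l-1}-1).$$
The class $p_l$ cancels in this expression, and the lower Pontryagin classes lift uniquely to relative classes.

Kreck and Stolz [KS, §2] define a rational number $s(\Sigma,g)$ for a homotopy sphere $\Sigma^{4l-1}$ with $scal>0$. It is locally constant in $g$, invariant under oriented isometries, and changes sign with the orientation. The sum of $s$ over $\partial W$ is congruent to $\mathrm{ek}(W)$ modulo $\mathbb Z$. It equals $\mathrm{ek}(W)$ if the boundary metric extends to $W$ with $scal>0$ and a product collar.

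## 4. Review of Brieskorn spheres

Let $m=2k+1\ge3$, let $d\ge3$ be odd, and set
$$\Sigma(d)=\{(z,w)\in\mathbb C^m\times\mathbb C:\ z_1^2+\dots+z_m^2+w^d=0,\ |z|^2+|w|^2=1\}.$$
The group $O(m)$ acts on $z$, and $M_d=\Sigma(d)/\{\pm Id\}$ is a homotopy $\mathbb RP^{4k+1}$. We quote three facts from [DG, §§6–7]. The first two are due to López de Medrano, Atiyah, Bott and Giffen.

* **(B1)** For $k=1$, every homotopy $\mathbb RP^5$ is diffeomorphic to $M_d$ for infinitely many $d$.
* **(B2)** For each $k$, the $M_d$ represent finitely many oriented diffeomorphism types. If $M_d\cong M_{d'}$, then $d\equiv\pm d'\bmod 2^{2k+2}$.
* **(B3)** [DG, Claim 6.4] Suppose the Cheeger deformations $g_t$ of an $O(m)$-invariant metric on $M_d$ have $scal>0$ for all $t\ge t_0$. Then $\tilde\eta(g_{t_0})=-2^{-2k}d$ for a suitable $Spin^c$-structure.

### 4.1. Coordinates

The function $w$ identifies the orbit space with a disk. Over its interior we can write uniquely
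$$z=x(e_1+ie_2)+y(e_1-ie_2),\qquad x>|y|,\quad 4xy=-w^d,$$
where $x$ is real and $(e_1,e_2)$ is an orthonormal 2-frame in $\mathbb R^m$. The numbers $x,y$ depend only on $w$. Thus the principal part is the product of an open disk and a Stiefel manifold.

Put $c=d/2$, $w=-|w|e^{i\theta}$ and $f_1+if_2=e^{-ic\theta}(e_1+ie_2)$. The frame $(f_1,f_2)$ is defined up to a common sign, and
$$z=e^{ic\theta}\big((x+|y|)f_1+i(x-|y|)f_2\big).$$
Let $Z$ generate the rotation $f_1+if_2\mapsto e^{-i\vartheta}(f_1+if_2)$. If $\partial_\theta$ is taken at fixed $(f_1,f_2)$, then the $\theta$-derivative at fixed $(e_1,e_2)$ is $\partial_\theta+cZ$.

Choose a radial coordinate $r\in[0,\pi/2]$ which equals $x-|y|$ near the boundary and $\pi/2-|w|$ near the centre. The singular set is $\{r=0\}$. Near it, $(\theta,f_1,rf_2)$ gives local diffeomorphisms to $\mathbb R\times TS^{m-1}$.

### 4.2. An obstruction

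**Proposition 4.1.** *If a metric on $\Sigma(d)$ with $Ric_j>0$ is invariant under $z_m\mapsto-z_m$, then $j\ge2k$.*

*Proof.* The fixed set $N$ is totally geodesic of codimension two. By Wilking's connectedness theorem [Wi, Thm. 2.1, Rem. 2.4], its inclusion is $(4k-1-j)$-connected. But $N$ is the link of $z_1^2+\dots+z_{2k}^2+w^d$, so $H_{2k-1}(N)=\mathbb Z/d$ [HM]. Hence the inclusion is not $2k$-connected. ∎

### 4.3. Commuting directions

Give $\mathfrak{so}(m)$ the inner product $-\frac12\mathrm{tr}(uv)$, and let $\mathfrak m=\mathfrak{so}(m-2)^\perp$.

**Lemma 4.2.** *For $0\ne u\in\mathfrak m$, the space $\mathfrak z(u)=\{v\in\mathfrak m:[u,v]=0\}$ has dimension at most $m-2$.*

*Proof.* Write $u=(a,A)$ and $v=(b,B)$, where $a,b$ are the $\mathfrak{so}(2)$-entries and $A,B$ are $(m-2)\times2$ matrices. Then $[u,v]=0$ means that $bA=aB$ and that $A^TB$ and $AB^T$ are symmetric.

If $a\ne0$, then $v\in\mathbb Ru$. Otherwise $b=0$, and we may take $A$ in singular value form. If $A$ has rank one, only $B_{11}$ and the last $m-3$ entries of the second column of $B$ can be non-zero. If $A$ has rank two, then $m\ge5$. In this case $B$ is supported in the upper $2\times2$ block and satisfies a further linear relation, so the dimension is at most $3\le m-2$. ∎

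## 5. Cheeger deformations

### 5.1. The limit of the curvature

Let a compact group $G$ with a biinvariant metric act isometrically on $(M,g)$. Define $\mu:T^*M\to\mathfrak g$ by $\langle\mu\alpha,\xi\rangle=\alpha(\xi^*)$, where $\xi^*$ is the action field. The Cheeger deformation [C] is the quotient of $M\times G$, with the metric of $G$ scaled by $1/t$. On covectors it reads
$$|\alpha|_t^2=|\alpha|^2+t|\mu\alpha|^2 .$$
Let $K_t(\alpha,\beta)$ be the unnormalized sectional curvature of $g_t$ on the $g_t$-duals of $\alpha,\beta$. Since $g_t$ is also a deformation of $g_{t'}$, O'Neill's formula gives
$$K_t(\alpha,\beta)\ge K_{t'}(\alpha,\beta)+\tfrac14(t-t')^3\,|[\mu\alpha,\mu\beta]|^2\qquad(t\ge t').\tag{1}$$
So $K_t$ increases to a limit $K_\infty$ with values in $\mathbb R\cup\{\infty\}$. We call a covector *horizontal* if it lies in $\ker\mu$. Its dual vector is then normal to the orbit and independent of $t$, and we identify the two.

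Consider a horizontal geodesic in the principal part, with velocity $X$. Let $\mathfrak m$ be the complement of the isotropy algebra, which is constant along it. Write the orbit metric as $\langle P\xi,\xi\rangle$ on $\mathfrak m$, and put $\Lambda=P^{-1}$. For horizontal $Y$, define $FY\in\mathfrak m$ by $(FY)^*=-[X,Y]^{vert}$. Dots denote derivatives along the geodesic, with $Y$ parallel in the orbit space $B$.

**Lemma 5.1.** *If $\beta$ has horizontal part $Y$ and $\mu\beta=v$, then*
$$K_t(X,\beta)=K_B(X,Y)-\langle\dot FY,v\rangle+\tfrac14|F^Tv|^2+\tfrac12\langle\ddot\Lambda v,v\rangle-\tfrac34\big|(\Lambda+t)^{-1/2}(\dot\Lambda v-FY)\big|^2.\tag{2}$$
*In particular, $K_\infty(X,\beta)$ is the sum of the first four terms.*

*Proof.* O'Neill's tensors are $A_X=-\frac12F$ and $T_{\xi}X=\frac12\Lambda\dot P\xi$. His equations give the curvature of the pair $X,\ Y+\xi^*$ as
$$K_B(X,Y)-\tfrac34\langle PFY,FY\rangle-\langle\dot FY,P\xi\rangle-\tfrac32\langle FY,\dot P\xi\rangle-\tfrac12\langle\ddot P\xi,\xi\rangle+\tfrac14\langle\Lambda\dot P\xi,\dot P\xi\rangle+\tfrac14|F^TP\xi|^2.$$
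Substitute $\xi=\Lambda v$, using
$$\dot P\xi=-P\dot\Lambda v,\qquad \langle\ddot P\xi,\xi\rangle=2\langle P\dot\Lambda v,\dot\Lambda v\rangle-\langle\ddot\Lambda v,v\rangle.$$
This gives (2) for $t=0$. The deformation only replaces $\Lambda$ by $\Lambda+t$. ∎

Part (ii) of the next lemma is the theorem of Lawson and Yau [LY] in the form given in [CSS].

**Lemma 5.2.** *Let $G=S^3$.*

*(i) Suppose that, over a compact set, $K_\infty(X,\beta)>0$ for all independent $X,\beta$ with $X$ horizontal. Then $g_t$ has $sec>0$ there for large $t$. This holds uniformly in compact families.*

*(ii) If $M$ is compact and connected and the action is non-trivial, then $g_t$ has $scal>0$ for large $t$.*

*Proof.* (i) Commuting elements of $\mathfrak g$ are dependent. By (1), $K_\infty=\infty$ on every plane without a horizontal covector. So $K_t$ increases to a positive limit on a compact space of planes.

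(ii) By (1), the sectional curvatures of $g_t$ are bounded below independently of $t$. It suffices to find a plane whose curvature tends to infinity, along a subsequence of any given $t\to\infty$ and $p_t\to p$.

The rank of $\mu$ is at least two away from fixed points. Linearizing at fixed points shows that the two largest singular values of $\mu$ are uniformly comparable on $M$. If $t\|\mu\|^2$ stays away from zero at $p_t$, then (1) gives a plane of curvature at least $const\cdot t$.

If $t\|\mu\|^2\to0$, then $p$ is fixed and $g_t/g\to1$ at $p_t$. At $p$, O'Neill's formula gives $K_{t'}(\alpha,\beta)=K_0(\alpha,\beta)+3t'\sum_a\langle\xi_a\cdot\alpha,\beta\rangle^2$, where the $\xi_a$ form an orthonormal basis acting by the isotropy representation. This is unbounded in $t'$ for some pair. Monotonicity in $t$ finishes the proof. ∎

We now turn to intermediate Ricci curvature.

**Proposition 5.3.** *Let $M$ be closed and of cohomogeneity two. Suppose that $j\ge2$ and that $\dim\mathfrak z(u)\le j-1$ for all $0\ne u\in\mathfrak m$. Assume the following for all horizontal $X\neq0$.*

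*(a) $K_\infty(X,\beta)>0$ if $\beta$ is independent of $X$, and either $\beta$ is horizontal or the point is not principal.*

*(b) At principal points, $\sum_{i=1}^jK_\infty(X,\beta_i)>0$ whenever $\mu\beta_1,\dots,\mu\beta_j$ are orthonormal.*

*(c) At principal points, $K_\infty(X_1,\alpha)+K_\infty(X_2,\alpha)>0$ whenever $\mu\alpha\ne0$ and $X_1,X_2$ are horizontal and orthonormal.*

*Then $g_t$ has $Ric_j>0$ for all large $t$.*

*Proof.* Otherwise there are a sequence $t\to\infty$ and $g_t$-orthonormal covectors $\alpha,\beta_1,\dots,\beta_j$ at points $p_t$ with
$$\textstyle\sum_iK_t(\alpha,\beta_i)\le0.\tag{3}$$
Using the action, we may assume that $\mu$ takes values in $\mathfrak m$ at $p_t$. We pass to subsequences freely. Then $p_t\to p$, and the orthonormal vectors $(\beta_i,\sqrt t\,\mu\beta_i)$ converge to vectors $(X_i,v_i)$ with $X_i$ horizontal. Put $h=|\alpha|$ and $a=\sqrt t\,|\mu\alpha|$, so that $h^2+a^2=1$.

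To pass to the limit in (3), we apply (1) with fixed $t'$, let $t\to\infty$, and then let $t'\to\infty$.

*Case 1: $\sqrt t\,h$ is bounded.* Then $\sqrt t\,\alpha\to\alpha_\infty$, and $u=\mu\alpha_\infty$ is a unit vector. Multiplying (3) by $t$ gives
$$[u,v_i]=0,\qquad\textstyle\sum_iK_\infty(X_i,\alpha_\infty)\le0.$$
The $j$ orthonormal vectors $(X_i,v_i)$ lie in $\ker\mu\oplus(\mathfrak z(u)\cap u^\perp)$. The second summand has dimension at most $j-2$. If $p$ is principal, the vectors therefore form a basis, and the inequality contradicts (c). If $p$ is not principal, some $X_i$ is non-zero, and the inequality contradicts (a).

*Case 2: $\sqrt t\,h\to\infty$.* Then $\alpha/h$ converges to a horizontal unit covector $X$. Choose $|c_i|\le1$ so that
$$b_i=\sqrt t\,h\,(\beta_i-c_i\alpha/h)$$
is $g$-orthogonal to $\alpha$. We have $|\mu b_i|\le2$ and $\sum K_t(\alpha/h,b_i)\le0$.

Suppose that $\max|b_i|\to\infty$. Dividing by this maximum yields horizontal limits which are orthogonal to $X$ and not all zero. This contradicts (a). So the $b_i$ converge, and hence $X_i\in\mathbb RX$.

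By (1), the quantities $t\,|[\sqrt t\,\mu\alpha,\sqrt t\,\mu\beta_i]|$ are now bounded. If $ta\to\infty$, then every $v_i$ commutes with $u=\lim\mu\alpha/|\mu\alpha|$. The limit of $(\alpha,\sqrt t\,\mu\alpha)$ and the $(X_i,v_i)$ would be $j+1$ orthonormal vectors in $\mathbb RX\oplus\mathfrak z(u)$, which is impossible.

Hence $a\to0$ and $h\to1$. Orthogonality to $(X,0)$ forces $X_i=0$. Thus the limits $v_i=\lim\mu b_i$ are orthonormal, while $\sum K_\infty(X,\lim b_i)\le0$. This contradicts (b) if $p$ is principal, and (a) otherwise. ∎

### 5.2. Deformations on Brieskorn spheres

**Theorem 5.4.** *The sphere $\Sigma(d)$ has a smooth $O(m)$-invariant metric whose Cheeger deformations have $Ric_{m-1}>0$ for all large $t$.*

*Proof.* We use the coordinates of Section 4.1.

**The metric.** Decompose $v=\mu\beta$ as $(v_0,v_1,v_2)\in\mathbb R\oplus\mathbb R^{m-2}\oplus\mathbb R^{m-2}$. Here $v_0=\beta(Z)$, and $v_i$ corresponds to the rotations moving $f_i$ towards $\{f_1,f_2\}^\perp$. Define
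$$|\beta|^2=\beta(\partial_r)^2+\frac{\beta(\partial_\theta+c\sin r\,Z)^2}{\cos^2r}+\chi(r)|v_2|^2+(1+\varepsilon u(r))|v|^2,\tag{4}$$
where
$$\chi(r)=r^{-2}\,(1+r^2/\delta^2)^{-1/8}\,(1-r^2/r_0^2)_+^4 .$$
The smooth function $u$ equals $r^2$ near $0$ and $-\sin r$ for $r\ge r_0/2$. We will choose $r_0$, $\delta$ and $\varepsilon$ small, in this order.

In the frame $(e_1,e_2)$ the connection form is $c(1-\sin r)\,d\theta$. This is smooth at the centre, and so is (4).

Near $r=0$ we use the identification with $\mathbb R\times TS^{m-1}$. The expression $\beta(\partial_r)^2+|v_2|^2/r^2$ is the squared Euclidean norm of the restriction of $\beta$ to the fibres. The function $|v_2|^2$ is the squared angular momentum in these fibres, $rZ$ is the geodesic spray, and $\chi-r^{-2}$ is smooth and even. So (4) is smooth and positive definite there as well.

At $r_0$ the function $\chi$ is only $C^3$. The inequalities proved below are strict near $r_0$, so they survive a $C^2$-small smoothing of $\chi$, which we perform at the end.

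**The limit curvature.** The orbit space is the unit hemisphere $dr^2+\cos^2r\,d\theta^2$. The curvature of the connection is $cZ$ times the area form, up to sign. Hence $\dot F=0$.

Along a unit speed geodesic, $J=\dot\theta\cos^2r$ is constant, and
$$\dot r^2+J^2/\cos^2r=1,\qquad\ddot r=-J^2\sin r/\cos^3r .$$
Put $\Phi=c\sin r/\cos^2r$. Along the horizontal lift, the components of a fixed $v\in\mathfrak m$ satisfy
$$\dot v_0=0,\qquad \dot v_1=J\Phi v_2,\qquad \dot v_2=-J\Phi v_1.$$
For a unit vector $X$, Lemma 5.1 now gives
$$2K_\infty(X,\beta)=2|X\wedge Y|^2+\tfrac12c^2v_0^2+H(v)+\varepsilon\,\mathrm{Hess}\,u(X,X)\,|v|^2,\tag{5}$$
where $H$ is the second derivative of $\chi|v_2|^2$:
$$H(v)=(\chi''\dot r^2+\chi'\ddot r-2\chi J^2\Phi^2)|v_2|^2-2(2\chi'\Phi+\chi\Phi')J\dot r\langle v_1,v_2\rangle+2\chi J^2\Phi^2|v_1|^2.\tag{6}$$
On $\mathbb R^{m-2}\oplus\mathbb R^{m-2}$ this form has eigenvalues $h_-\le h_+$, each with multiplicity $m-2$.

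**Estimates for $H$.** Choose $r_0\le\frac12$ so that $\Phi^2\le1/(16m)$ on $[0,r_0]$. On this interval $1\le r\Phi'/\Phi\le2$. For $0<r<r_0$ put
$$p=-\frac{r\chi'}\chi=2+q_1+q_2,\qquad q_1=\frac{r^2}{4(r^2+\delta^2)},\qquad q_2=\frac{8r^2}{r_0^2-r^2}.$$
Since $rq_1'\le2q_1$ and $rq_2'=2q_2+q_2^2/4$, we have
$$r^2\chi''/\chi=p^2+p-rp'\ge3+\tfrac34p^2.$$
Moreover $\chi'\ddot r\ge2\chi J^2$. So the coefficient of $|v_2|^2$ in (6) is at least $\chi''\dot r^2+\chi J^2$, and therefore
$$h_+\ge\chi/2.\tag{7}$$
Completing the square in (6) gives $h_-\ge-E$, where
$$E=\chi\Phi^2\left(\frac{(2p-1)^2}{3+\frac34p^2}-2\right)_+\le4\chi\Phi^2\le\frac{\chi}{4m}.$$
For $r\le r_0/9$ we have $2\le p\le2.35$, and then $E=0$. For $r\ge r_0/9$ we have $\chi\Phi^2\le(\Phi/r)^2(9\delta/r_0)^{1/4}$. Thus, for small $\delta$,
$$h_-\ge-\min(c^2,\chi)/(4m).\tag{8}$$

**Condition (b).** At most $m-2$ eigenvalues of the form $\frac12c^2v_0^2+H(v)$ are copies of $h_-$. By (7), the others are at least $\frac12\min(c^2,\chi)$. With (8) we obtain
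$$2\sum_{i=1}^{m-1}K_\infty(X,\beta_i)\ge\tfrac14\min(c^2,\chi)+(m-1)\,\varepsilon\,\mathrm{Hess}\,u(X,X).$$
For $r\ge r_0/2$ this is positive, because $\mathrm{Hess}\,u(X,X)=\sin r$ there. For $r\le r_0/2$ it is positive if $\varepsilon$ is small.

**Condition (c).** Add (5) for the radial direction ($J=0$) and the angular direction ($\dot r=0$). The mixed terms in (6) vanish, and the sum is at least
$$c^2v_0^2+2\chi\Phi^2\cos^2r\,|v_1|^2+\chi''|v_2|^2+\varepsilon\,\Delta u\,|v|^2.$$
We have $\Delta u>0$ outside a compact subinterval of $(0,r_0)$. On that subinterval the first three coefficients have a positive lower bound. So (c) holds for small $\varepsilon$.

**Condition (a).** At principal points this is immediate from (5). At a singular point, every horizontal $X$ lies in the span of $\partial_\theta$ and $\partial_r$ for a suitable ray $f_2=const$. Along this ray we hold $Y$, $v_0$, $v_1$ and $\omega=v_2/r$ fixed. In the limit $r\to0$ these data parametrize all covectors at the singular point.

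Write $\chi+1+t+\varepsilon u=r^{-2}+e+O(r^2)$, where $e-t$ is independent of $t$. The three components of $\dot\Lambda v-FY$ are
$$\varepsilon\dot uv_0\pm c|X\wedge Y|,\qquad\varepsilon\dot uv_1-\chi J\Phi v_2,\qquad(\dot\chi+\varepsilon\dot u)v_2-\chi J\Phi v_1 .$$
Insert these and (6) in (2), using $\Phi=cr+O(r^3)$. The coefficient of $\dot r^2|\omega|^2/r^2$ is $3-3=0$. The coefficient of $cJ\dot r\langle v_1,\omega\rangle/r$ is $4-1-3=0$. What remains converges to
$$\Big(1-\frac{3c^2}{4(1+t)}\Big)\big(|X\wedge Y|^2+J^2|\omega|^2\big)+3e\,\dot r^2|\omega|^2+\frac{c^2}4\big(v_0^2+J^2|v_1|^2\big)+\varepsilon\dot r^2\big(v_0^2+|v_1|^2\big).$$
This is $K_t(X,\beta)$ at the singular point. Since $\dot r^2+J^2=1$ there, it is positive for large $t$ unless $\beta\in\mathbb RX$. So (a) holds.

By Lemma 4.2, Proposition 5.3 applies with $j=m-1$. ∎

## 6. Proofs of Theorems A and B

Theorem 5.4 gives a metric $g^d$ on $M_d$ with $Ric_{2k}>0$, all of whose further Cheeger deformations have $scal>0$. By (B3),
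$$\rho(g^d)\ge2^{-2k}d .$$
Suppose that $M$ is diffeomorphic to $M_d$ for infinitely many $d$. Then $\rho$ is unbounded on the pull-backs of the $g^d$ to $M$. These metrics therefore lie in infinitely many components of $\mathcal M_{scal>0}(M)$, and hence of $\mathcal M_{Ric_{2k}>0}(M)$.

Together with (B1), this proves Theorem A.

For Theorem B, fix an odd $d_0$ with $0<d_0<2^{2k+1}$. By (B2), some oriented diffeomorphism type occurs infinitely often among the $M_d$ with $d\equiv d_0\bmod2^{2k+2}$. Again by (B2), the $2^{2k}$ choices of $d_0$ give distinct types. ∎

## 7. Proof of Theorem C

Let $n=4k+3$, and let $G=S^3$ act linearly and non-trivially on $\mathbb R^n$ with a fixed unit vector $o$. Let $\gamma:S^{n-1}\to G$ satisfy $\gamma(qy)=q\gamma(y)q^{-1}$ and $\gamma(o)=1$. Then $\sigma(y)=\gamma(y)^{-1}y$ is an equivariant diffeomorphism, and
$$\Sigma_\gamma=D^n\cup_\sigma D^n$$
is a homotopy sphere with a $G$-action. After an equivariant homotopy, we may assume that $\gamma=1$ outside the ball of radius $\frac12$ about $-o$.

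### 7.1. Construction of the metrics

The next two lemmas are equivariant versions of [GQTT, Prop. 3.3 and Lemma 4.1]. We follow their method, which rests on [HLY].

**Lemma 7.1.** *The round metric $g_{rd}$ on $S^{n-1}$ is joined to $\sigma^*g_{rd}$ by a path of $G$-invariant metrics with $sec>0$.*

*Proof.* Let $\bar g=dx^2+r(x)^2g_{S^{n-2}}$, $0\le x\le L$, be rotationally symmetric about $-o$, with $r=\sin x$ for $x\le\pi/2$. For $z,\lambda\in[0,1]$, consider on $S^{n-1}\times G$ the metric
$$\bar g+(t+\lambda u(x))^{-1}\,\big|dq\,q^{-1}+z\,\gamma^{-1}d\gamma\big|^2.\tag{9}$$
It is invariant under right multiplication and under the diagonal left action. Let $g_{z,\lambda}$ be the invariant metric it induces on $S^{n-1}$ through $(y,q)\mapsto q^{-1}y$. The map $(y,q)\mapsto(y,\gamma(y)q)$ shows that $g_{1,1}=\sigma^*g_{0,1}$.

*Varying $z$ at $\lambda=1$.* For $x\le1$ take $u=-C\cos x$, so that $\mathrm{Hess}\,u\ge\frac C2\bar g$. Apply (2) to the right action. For a unit vector $X$ we get
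$$K_\infty(X,\beta)\ge|X\wedge Y|^2-C_0|X\wedge Y||v|+\tfrac C4|v|^2,$$
where $C_0$ depends only on $\gamma$. Fix $C>C_0^2$. By Lemma 5.2(i), the metric (9) has $sec>0$ over $x\le1$ for all $z$ and large $t$. The same then holds for $g_{z,1}$. For $x\ge1$, nothing depends on $z$.

*Varying $\lambda$ at $z=0$.* Now (9) is a doubly warped product. Every plane of covectors on $S^{n-1}$ away from the poles has a basis $b\,dx+\alpha,\ \beta$, with $\alpha,\beta\in T^*S^{n-2}$ orthogonal. Take norms in the unit sphere, and choose $C_1$ with $|\mu\beta|^2\le C_1|\beta|^2$. For large $t$, the curvature of the lifted pair is at least
$$b^2\Big(-\frac{r''}{r^3}|\beta|^2+\big(\tfrac\lambda2u''-O(t^{-1})\big)|\mu\beta|^2\Big)+\frac{1-r'^2}{r^6}|\alpha\wedge\beta|^2+\frac{\lambda r'u'}{2r^3}\,|\alpha\otimes\mu\beta-\beta\otimes\mu\alpha|^2.$$
So $g_{0,\lambda}$ has $sec>0$ for large $t$, provided that $\bar g$ does and
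$$-r''/r^3\ge C_1(-u'')_+,\qquad(1-r'^2)/r^3\ge2C_1(-r'u')_+.\tag{10}$$

To arrange (10), choose $0<\vartheta\le\frac12$ with $4CC_1\vartheta\le1$. For small $\delta$, let $r=\delta\sin((L-x)/\delta)$ where $L-x\le\delta\arccos\vartheta$. Join the two spherical pieces by a function with $r''<0$, choosing $L$ accordingly. Then $|r'|\le\vartheta$ in between.

Extend $u$ with $0\le u'\le C$ so that it is convex on $[0,L-\delta]$, constant near $L$, and satisfies $u''\ge-2C/\delta$. Outside the small cap, (10) follows from the choice of $\vartheta$. On the cap, the left sides of (10) are at least $\delta^{-4}$ and $\delta^{-3}$. So (10) holds for small $\delta$.

*The path.* Deform $g_{rd}$ to $\bar g$ through positively curved, rotationally symmetric metrics. Continue by Cheeger deformation to $g_{0,0}$, and then to $g_{0,1}$. Varying $z$ leads to $\sigma^*g_{0,1}$. Finally, run through the pull-back of the first part in reverse. ∎

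**Lemma 7.2.** *For each $j\geq0$, the equivariant connected sum $N_j=\mathbb RP^n\#\,j\Sigma_\gamma$ has a $G$-invariant metric with $sec>0$.*

*Proof.* Iterating Lemma 7.1 gives an invariant path $h_\lambda$, $\lambda\in[0,1]$, from $g_{rd}$ to $(\sigma^j)^*g_{rd}$, with $sec\ge\kappa>0$. We make it smooth and constant near its ends. Consider
$$dx^2+\varepsilon^2x\,h_{(\log x)/N},\qquad1\le x\le e^N .$$
With $B=h^{-1}\partial_\lambda h$, the slices have shape operator $\frac1{2x}(I+B/N)$. Take $\varepsilon^2\le\min(1,\kappa/2)$ and $N$ large. The Riccati, Gauss and Codazzi equations give the following.

* The radial curvatures are at least $1/(8x^2)$.
* The tangential curvatures are at least $\kappa/(2\varepsilon^2x)$.
* The mixed components of the curvature tensor are $O(N^{-1}\varepsilon^{-1}x^{-3/2})$.

For large $N$, the square of the last bound is smaller than the product of the first two. Hence $sec>0$.

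Near both ends the metric is rotationally symmetric, with profile $\varepsilon\sqrt x$ of slope in $(0,1)$. Extend the profile inwards, strictly concavely, to a round cap. Extend it outwards, strictly concavely, to a critical point about which it is even. The result is a positively curved disk.

Identify its boundary by the free isometric involution $\sigma^{-j}\circ(-Id)\circ\sigma^j$. The quotient metric is smooth. The underlying manifold is $\mathbb RP^n$ with a linear disk reglued by $\sigma^j$, which is $N_j$ for a suitable orientation of $\Sigma_\gamma$. ∎

### 7.2. Distinguishing the components

Let $\Sigma$ be a homotopy $n$-sphere with a non-trivial $G$-action and an invariant metric $g$. By Lemma 5.2(ii), the number $s_G(\Sigma)=s(\Sigma,g_t)$ is defined for large $t$.

Cheeger deformations preserve product collars. Applying Lemma 5.2(ii) to a connected spin $G$-manifold $W$ bounded by such spheres, we find that the sum of these numbers over $\partial W$ is $\mathrm{ek}(W)$. Taking a cylinder for $W$ shows that $s_G$ does not depend on $g$. Taking the trace of an equivariant connected sum shows that $s_G$ is additive.

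**Lemma 7.3.** *For each $k\ge1$, the representation and $\gamma$ can be chosen so that $s_G(\Sigma_\gamma)\ne0$. For $k=1$, the sphere $\Sigma_\gamma$ can also be taken to generate $\Theta_7$.*

*Proof.* For $k=1$, let $G$ act by conjugation on $\mathrm{Im}\,\mathbb H\oplus\mathbb H$, and let $\gamma$ be the Blakers–Massey map. Then $\Sigma_\gamma$ generates $\Theta_7$ [DPR]. Its Eells–Kuiper invariant is non-zero, so $s_G(\Sigma_\gamma)\notin\mathbb Z$.

For $k\ge2$, let $G$ act on $\mathbb R^3\oplus\mathbb H^k$ by multiplication on the second summand. We use three results of Galaz-García [G].

First, by [G, §3], $\Sigma_\gamma$ bounds a spin manifold $W$. It is the mapping cylinder of the orbit map away from the fixed 3-sphere, completed by $D^4\times\mathbb HP^k$. The action extends to $W$. With $l=k+1$, the computation proving Theorem C there gives
$$\mathrm{ek}(W)=\pm\deg(\gamma)\cdot[y^{2l}]\left(\frac{y\sqrt{1+y^2/4}}{2\,\mathrm{arsinh}(y/2)}+\frac{a_l\,y}{(1+y^2)\,\mathrm{artanh}\,y}\right).$$
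Here $\deg(\gamma)$ is the integer called the slice degree, and $[y^{2l}]$ extracts a Taylor coefficient.

Second, maps of non-zero slice degree exist [G, §4]. Replacing $\gamma$ by $-\gamma$ if necessary, we have $\gamma(o)=1$.

Third, the coefficients of the two summands have different 2-adic valuations [G, §5], so their sum is non-zero.

Hence $s_G(\Sigma_\gamma)=\mathrm{ek}(W)\ne0$. ∎

*Proof of Theorem C.* Choose $\gamma$ as in Lemma 7.3. The group $\Theta_n$ is finite, so each $M$ in the theorem is diffeomorphic to $N_j$ for infinitely many $j$. Give $N_j$ a sufficiently large Cheeger deformation of the metric from Lemma 7.2. By (1), it still has $sec>0$.

Since $n$ is odd, the universal cover of $N_j$ is the equivariant connected sum of $2j$ equally oriented copies of $\Sigma_\gamma$. Its Kreck–Stolz invariant has absolute value $2j\,|s_G(\Sigma_\gamma)|$. So our metrics lie in pairwise different components of $\mathcal M_{scal>0}(M)$, and hence of $\mathcal M_{sec>0}(M)$.

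For $sec\ge0$ we argue as in [DG, §6]. A path between two of these metrics in the moduli space lifts to the space of metrics by Ebin's slice theorem. By Böhm and Wilking [BW], the Ricci flow turns it into a path with $scal>0$ and the same endpoints. We have just excluded such a path. ∎
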